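\documentclass{amsart}
\usepackage{amssymb}

\newcommand\defn[1]{{\bf #1}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
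\newtheorem{example}[theorem]{Example}

\title{Local termination of log flips over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We consider sequences of klt flips over $\overline{\bF}_p$, in any
  dimension, which start from a pair with a log resolution. Suppose
  that the index one covers of the singularities are Cohen--Macaulay
  of bounded embedding dimension. We prove that only finitely many of
  the flipping loci have a point over a given finite field. No bound
  on the indices and no positivity of the boundary or of the log
  canonical divisor is assumed. It follows that every discrepancy is
  eventually constant, and that the sequence is finite if the flipping
  loci have bounded Betti numbers.
\end{abstract}
\maketitle

Fix a prime $p$, and consider a sequence of flips
\begin{equation}\label{eq:seq}
  (X,D)=(X^0,D^0)\dra (X^1,D^1)\dra (X^2,D^2)\dra\dots
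\end{equation}
over $k=\overline{\bF}_p$, where
\begin{enumerate}
\item[(A)] the $X^n$ are projective $\bQ$-factorial varieties of any
  dimension $d$, and $D$ is an effective $\bQ$-divisor with strict
  transforms $D^n$,
\item[(B)] the first pair $(X,D)$ is klt and has a log resolution,
\item[(C)] for some $e$, all points of all $X^n$ are $e$-bounded
  (Definition~\ref{def:bounded}).
\end{enumerate}
Roughly speaking, (C) asks that each singularity be a quotient of a
Cohen--Macaulay singularity of embedding dimension at most $e$ by a
finite diagonalizable group scheme. The order of the group is not
restricted, and it may be divisible by $p$. For example, (C) holds if
the index one covers are local complete intersections, or if the
singularities are simplicial toric.

Our main result says that, for every finite field, only finitely many
of the flipping loci in \eqref{eq:seq} have a point over that field
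(Theorem~\ref{thm:local}). Their number is bounded independently of
the sequence. In particular, no discrepancy can increase infinitely
often (Corollary~\ref{cor:valuation}). The whole sequence is finite in
each of the following cases:
\begin{enumerate}
\item the flipping loci have bounded Betti numbers
  (Corollary~\ref{cor:betti});
\item log resolutions exist, $D=0$, and the singularities are isolated
  (Theorem~\ref{thm:global});
\item log resolutions exist, and minimal log discrepancies are lower
  semicontinuous on the $X^n$ (Theorem~\ref{thm:global}).
\end{enumerate}

Discrepancies that keep increasing by smaller and smaller amounts are
the central obstacle to termination. In \cite{AHK} they appear as the
decreasing boundary coefficients of the terminalizations. Shokurov
\cite{Sho} excludes them by assuming the ACC conjecture for minimal log
discrepancies, and then derives termination from lower semicontinuity.
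In characteristic zero, a proof of semicontinuity has recently been
given in \cite{Lan}; see \cite{EM,NS} for complete intersections and
their quotients. Termination in characteristic zero has been obtained
for fourfolds \cite{OAI} and for pairs with big boundary
\cite{HLZ,Has}, and \cite{Tra} reports work of J.~Liu on fivefolds.
Here we replace the ACC conjecture by the finiteness of the residue
field.

This falls short of the termination conjecture in three ways. We
assume (C). Without one of the extra hypotheses above, we do not
exclude infinitely many flips whose loci have only points of larger
and larger degree. And the method gives nothing in characteristic
zero, since an infinite sequence of flips need not have good reduction
at any one prime.

Section~\ref{sec:prelim} collects the facts that we need about flips
and local covers.

The main work is done in Section~\ref{sec:counting}. As in \cite{AHK},
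we use a real-valued \emph{difficulty}. Ours is the volume of the set
of $\bF_q((t))$-points, also known as the stringy point count. Its
behavior under birational maps is well known \cite{Bat,Wan,Yas}, and
the idea of applying stringy invariants to termination appears in
\cite{Sho,Tak}. The new ingredient is Theorem~\ref{thm:volume}, which
bounds the volume near a singular point from below by a constant
multiple of its index. The proof combines twisted arcs, as in
\cite{DL}, with limits of ideals and of finite groups, in the spirit of
\cite{dFM} and \cite{Bor}.

We deduce the termination statements in
Section~\ref{sec:termination}. Section~\ref{sec:applications} extends
them to sequences containing flops and divisorial contractions.

\section{Preliminaries}
\label{sec:prelim}

Our terminology for pairs is that of \cite{KM}. For a prime divisor
$v$ over $X$ we write $A(v,X,D)$ for its \defn{log discrepancy}. The
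\defn{index} of $(X,D)$ at a point is the least $N>0$ such that
$N(K_X+D)$ is Cartier there. We denote by $N_0$ the least positive
integer such that $N_0D$ is integral.

A \defn{flip} consists of two small projective birational morphisms of
normal varieties $\psi^\pm\colon X^\pm\to W$ of relative Picard number
one, with $\pm(K_{X^\pm}+D^\pm)$ ample over $W$. We call
$\Exc\psi^-$ and $\Exc\psi^+$ the \defn{flipping} and \defn{flipped
loci}.

\begin{lemma}[cf.\ {\cite[3.38]{KM}}]\label{lem:negativity}
  Let $g^\pm\colon V\to X^\pm$ be the normalized graph of a flip. Then
  \[
    E=(g^-)^*(K_{X^-}+D^-)-(g^+)^*(K_{X^+}+D^+)
  \]
  is effective. Its support is the preimage of the flipping locus, and
  also the preimage of the flipped locus.
\end{lemma}
\begin{proof}
  The divisor $E$ is exceptional and antiample over $W$, so it is
  effective by the negativity lemma. It contains every curve
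  contracted by $V\to W$, and hence every positive-dimensional fiber.
  If one of $\psi^\pm$ is an isomorphism near $w\in W$, then the log
  canonical divisor of $W$ is $\bQ$-Cartier at $w$. So the other one is
  an isomorphism near $w$ too, and $E=0$ there.
\end{proof}

\begin{lemma}\label{lem:field}
  Let $(X,D)$ satisfy {\rm(A)} and {\rm(B)}. There is a finite field
  over which $X$, the components of $D$, a log resolution, and all
  birational contractions $X\dra X'$ to normal projective varieties
  are defined.
\end{lemma}
\begin{proof}
  Choose a finite field of definition for the first three objects and
  for divisors $H_1,\dots,H_\rho$ spanning $N^1(X)_\bQ$. We have
  $X'=\Proj\bigoplus_j H^0(X,jH)$, where $H$ is the pullback of an
  ample divisor on $X'$. Numerically trivial line bundles over $k$ are
  torsion. So a multiple of $H$ is linearly equivalent to an integral
  combination of the $H_i$, and its section ring is defined over the
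  chosen field.
\end{proof}

We fix such a field, and all finite fields $\bF_q$ used with $(X,D)$
are assumed to contain it. The flipping and flipped loci in
\eqref{eq:seq} are defined over it, since they are the loci where the
maps fail to be isomorphisms.

We now describe the local covers. Let $x$ be a closed point of a klt
pair $(X,D)$, and let $\Gamma$ be a finite subgroup of the class group
of the henselization $\cO^h_{X,x}$. Replace $X$ by an affine \'etale
neighborhood $\Spec S$ of $x$ on which $\Gamma$ is generated by Weil
divisors $F_1,\dots,F_\rho$. For $\alpha\in\bZ^\rho$ put
$F_\alpha=\sum\alpha_jF_j$, and let
\[
  \cR=\bigoplus_{\alpha\in\bZ^\rho}\cR_\alpha,\qquad
  \cR_\alpha=H^0(X,F_\alpha)\,T^\alpha,\qquad Y=\Spec\cR .
\]
Let $\lambda_1,\dots,\lambda_\rho$ be a basis of the kernel of
$\bZ^\rho\to\Gamma$. After shrinking $X$, there are units
$s_i\in\cR_{\lambda_i}$. Then $Y$ is a normal variety of dimension
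$d+\rho$, and it is a $\bG_m^\rho$-torsor over the smooth locus of $X$.

The \defn{$\Gamma$-cover} is the subscheme
$\widetilde X=\{s_1=\dots=s_\rho=1\}$ of $Y$. Its ring is graded by
$\Gamma$, with one divisorial module in each degree. It has a single
point $o$ over $x$, because a homogeneous element of nonzero degree in
$\Gamma$ cannot be a unit there. The multiplication maps between the
graded pieces are determined by $\Gamma$ up to units. So the
Cohen--Macaulay property of $\widetilde X$ at $o$, and the dimensions
of the graded pieces of its cotangent space, depend only on $\Gamma$.

\begin{definition}\label{def:bounded}
  Let $(X,D)$ be a klt pair defined over $\bF_q$. A point $x\in X(k)$
  is \defn{$\boldsymbol e$-bounded} if there is a finite subgroup
  $\Gamma_x\subset\Cl(\cO^h_{X,x})$ such that
  \begin{enumerate}
  \item $\Gamma_x$ contains the class of $N_0(K_X+D)$,
  \item $\Gamma_x$ is preserved by the stabilizer of $x$ in
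    $\Gal(k/\bF_q)$,
  \item the $\Gamma_x$-cover is Cohen--Macaulay of embedding dimension
    at most $e$ at $o$.
  \end{enumerate}
\end{definition}

This property persists when $\bF_q$ is enlarged. The index at $x$
divides $N_0|\Gamma_x|$.

\begin{example}
  The group generated by $N_0(K_X+D)$ always satisfies (1) and (2). We
  call its cover the \defn{index one cover}. At a simplicial toric
  point one can instead take the whole class group, whose cover is
  smooth. If $X$ is strongly $F$-regular, then every $\Gamma$-cover is
  Cohen--Macaulay \cite{PS}, and only the bound on the embedding
  dimension is a restriction.
\end{example}

Shrinking $X$ again, let $\omega$ generate $\cO_X(N(K_X+D))$ for some
$N>0$. Write $d\log T=\bigwedge_i dT_i/T_i$. Since $D\ge0$, the
invariant pluricanonical form $\omega\,(d\log T)^N$ on $Y$ has no zeros
over the smooth locus of $X$. So if $\Omega$ is a top form on $Y$ which
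is regular over that locus and homogeneous of degree $\alpha$, then
\begin{equation}\label{eq:form}
  \Omega^N=b\cdot\omega\,(d\log T)^N
  \quad\text{with}\quad b\in\cR_{N\alpha}.
\end{equation}

\begin{lemma}\label{lem:BS}
  Suppose that $\widetilde X$ is Cohen--Macaulay at $o$, and let
  $\nu=\dim Y$. Then $\cO_{Y,o}$ is Cohen--Macaulay, and
  $\overline{J^{j+\nu-1}}\subset J^j$ for every ideal
  $J\subset\cO_{Y,o}$ and every $j\ge1$. The bar denotes integral
  closure.
\end{lemma}
\begin{proof}
  The elements $s_i-1$ form a regular sequence on $\cR$, which gives
  the first claim. The second is the theorem of Lipman and Teissier
  \cite[Theorem 2.1]{LT} for pseudo-rational local rings. A normal
  Cohen--Macaulay local ring of a variety is pseudo-rational if every
  section of its dualizing module is regular along every prime divisor
  $w$ over it \cite[\S4]{LT}. It is enough to check this for a
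  homogeneous section $\Omega$.

  If $w$ is trivial on $k(X)$, then $Y$ is smooth at its center, and
  there is nothing to prove. Otherwise $w$ restricts to $m\cdot v$, with
  $m>0$ and $v$ a prime divisor over $X$. Choose coordinates
  $x_1,\dots,x_d$ at a general point of $v$, with $v=\{x_1=0\}$, and put
  $\eta=(dx_1/x_1)\wedge dx_2\wedge\dots\wedge dx_d$. Then
  $\omega=g\eta^N$ with $v(g)=NA(v,X,D)$. The form $\eta\wedge d\log T$
  is a wedge product of logarithmic forms, so it has at most a simple
  pole along $w$. Now \eqref{eq:form} gives
  \[
    N(\ord_w\Omega+1)\ \ge\ w(b)+mNA(v,X,D)\ >\ 0 .\qedhere
  \]
\end{proof}

\begin{example}
  Suppose that the index one cover is a complete intersection. Take
  $\rho=1$, so that $Y$ is a complete intersection of dimension $d+1$.
  Let $h$ be its embedding codimension, and let $J$ be a minimal
  reduction of the maximal ideal $\fm$ of $o$. The socle of
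  $\cO_{Y,o}/J$ lies in the image of $\fm^h$, while
  $\fm^{d+1}\subset J$ by the lemma. So $h\le d$, and $x$ is
  $(2d+1)$-bounded.
\end{example}

Now let $x\in X(\bF_q)$ be $e$-bounded, with group $\Gamma$. The degrees
occurring in the cotangent space of $\widetilde X$ generate $\Gamma$,
and Frobenius permutes them. So it acts trivially on $\Gamma$ once $q$
is replaced by $q^{e!}$. The classes in $\Gamma$ then descend to
$\bF_q$. Indeed, the obstruction lies in the Brauer group of the
henselian local ring of the $\bF_q$-model, which is $\Br(\bF_q)=0$.

Over this field we may therefore construct $Y$ with $\rho=e$. We can
choose the $F_j$ so that the maximal ideal of $o\in\widetilde X$ is
generated by elements $z_1,\dots,z_e\in\cR$ whose degrees are the
standard basis of $\bZ^e$. Put $z_{e+i}=s_i-1$. We obtain a
$\Gamma$-graded presentation
\begin{equation}\label{eq:presentation}
  \widehat\cO_{Y,o}=P/I,\qquad P=\bF_q[[z_1,\dots,z_{2e}]],
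\end{equation}
in which $z_{e+1},\dots,z_{2e}$ have degree zero. Let $\fn$ be the
maximal ideal of $P$, and put $\nu=d+e$.

\begin{lemma}\label{lem:uniform}
  For all $j\ge1$ the following hold.
  \begin{enumerate}
  \item If $g^2\in I+\fn^{2(j+\nu)}$, then $g\in I+\fn^j$.
  \item $I\cap\fn^{2j\nu}\subset\fn^jI$.
  \item $j^\nu/\nu!\le\dim_{\bF_q}P/(I+\fn^j)\le Cj^\nu$, where $C$
    depends only on $d$ and $e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may extend scalars to $k$. Part (1) is Lemma~\ref{lem:BS} for the
  maximal ideal. Let $J\subset P$ be generated by $\nu$ general linear
  forms. Its image is a reduction of the maximal ideal of $P/I$, so
  Lemma~\ref{lem:BS} gives $\fn^\nu\subset J+I$. Hence
  $\fn^{2j\nu}\subset J^j+I^{j+1}$. The linear forms are a regular
  sequence on both $P$ and $P/I$, so $I\cap J^j=J^jI$. This proves (2).

  The inclusion $\fn^\nu\subset J+I$ also shows that the monomials of
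  degree less than $\nu$ generate $P/I$ as a module over the power
  series ring in these linear forms. This gives the upper bound in
  (3). The lower bound holds in every local ring of dimension $\nu$.
\end{proof}

\section{Counting arcs}
\label{sec:counting}

A nonnegative real difficulty is only useful if one can make it drop by
a definite amount. In \cite{AHK} this is arranged by a jump in the
weight function. Our difficulty will drop by an amount that depends on
the local indices. The point is that the difficulty also bounds these
indices: a point of index $r$ carries about $r$ disjoint sets of arcs,
each of a definite volume.

Let $K=\bF_q((t))$ and $O=\bF_q[[t]]$, with $|t|=q^{-1}$ and with $O$ of
Haar measure one. Let $(X,D)$ be a pair over $\bF_q$. The \defn{arcs
at} a point $x\in X(\bF_q)$ are the points of $X(O)$ which reduce to
$x$. A generator $\omega$ of $\cO_X(N(K_X+D))$ at $x$ defines a measure
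\[
  \mu_{X,D}=|\omega|^{1/N}
\]
on the $K$-analytic manifold of those arcs at $x$ whose generic point
avoids $D$ and the singular locus. It does not depend on $\omega$ or
$N$. The $K$-points of a proper subvariety form a null set, and we
ignore such sets.

\begin{definition}
  We write $\vol_q(x)$ for the total mass of the arcs at $x$. For
  projective $X$ we put
  \[
    \vol_q(X,D)=\sum_{x\in X(\bF_q)}\vol_q(x)=\mu_{X,D}(X(K)).
  \]
\end{definition}

\begin{lemma}\label{lem:finite}
  If $(X,D)$ is projective and klt, with a log resolution over
  $\bF_q$, then $\vol_q(X,D)<\infty$.
\end{lemma}
\begin{proof}
  The $K$-points of the resolution form finitely many polydiscs. On
  each of them the measure is $\prod_j|x_j|^{A_j-1}|dx|$, with all
  $A_j>0$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
  Let $(X^\pm,D^\pm)$ be projective pairs which are birational over
  $\bF_q$. Suppose that on a common normal projective model the
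  difference $E$ of the pullbacks of $K_{X^-}+D^-$ and $K_{X^+}+D^+$ is
  effective. Then
  \[
    d\mu_{X^+,D^+}(\gamma)=q^{-\ord_\gamma E}\,d\mu_{X^-,D^-}(\gamma),
  \]
  so $\vol_q(X^+,D^+)\le\vol_q(X^-,D^-)$. If the map is a flip, and
  $\gamma$ reduces to a point of the flipping or flipped locus, then
  $\ord_\gamma E\ge1/(N^-N^+)$. Here $N^\pm$ are the indices at the two
  reductions of $\gamma$.
\end{lemma}
\begin{proof}
  The formula follows by comparing local generators. In the case of a
  flip, $\ord_\gamma E>0$ by Lemma~\ref{lem:negativity}, and $N^-N^+E$
  is Cartier at the closed point of $\gamma$.
\end{proof}

\begin{theorem}\label{thm:volume}
  Given $q$, $d$ and $e$, there are an integer $m$ and a number $c>0$
  such that
  \[
    \sum_{i=1}^m\vol_{q^i}(x)\ \ge\ c\,|\Gamma_x|
  \]
  for every $e$-bounded $\bF_q$-point $x$ of every $d$-dimensional klt
  pair over $\bF_q$.
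\end{theorem}

\begin{proof}
  Otherwise there are such points $x_n$, with groups $\Gamma_n$, for
  which
  \[
    \sum_{i\le n}\vol_{q^i}(x_n)<|\Gamma_n|/n .
  \]
  We will pass to subsequences and replace $q$ by a fixed power. It is
  enough to show that afterwards $\vol_q(x_n)/|\Gamma_n|$ is bounded
  away from zero. In particular, we may assume that we have
  presentations $P/I_n$ as in \eqref{eq:presentation}. Let $\Lambda_n$
  be the kernel of the degree map $\bZ^{2e}\to\Gamma_n$.

  \emph{Step 1: the limit.} The rings $P/\fn^j$ are finite. By a
  diagonal argument, after renumbering, there are an ideal $I\subset P$
  and a subgroup $\Lambda\subset\bZ^{2e}$ such that
  \[
    I_n+\fn^n=I+\fn^n,\qquad
    \Lambda_n\cap[-n,n]^{2e}=\Lambda\cap[-n,n]^{2e}.
  \]
  Since $\Lambda$ is finitely generated, we may assume that
  $\Lambda\subset\Lambda_n$. Two monomials of total degree less than $n$
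  have the same degree in $\Gamma_n$ if and only if they have the same
  degree in $\bZ^{2e}/\Lambda$. Hence $I$ is generated by series which
  are homogeneous for $\bZ^{2e}/\Lambda$. By
  Lemma~\ref{lem:uniform}(1) and (3), the ring $P/I$ is reduced of
  dimension $\nu$.

  Choose a minimal prime $\fp$ of $I$ with $\dim P/\fp=\nu$, and put
  $h=2e-\nu$. There are homogeneous $f_1,\dots,f_h\in I$ which generate
  $IP_\fp=\fp P_\fp$, and a homogeneous $f_0\notin\fp$ with
  $f_0I\subset(f_1,\dots,f_h)$. Since $\bF_q$ is perfect, the Jacobian
  criterion gives an $h\times h$ minor $\Delta\notin\fp$ of the Jacobian
  matrix of $f_1,\dots,f_h$. Let $\Sigma\subset\{1,\dots,2e\}$ index the
  $\nu$ columns not used in $\Delta$. Let $\alpha_i$ be the exponent of
  a monomial of $f_i$, and write $|\alpha|$ for the total degree of
  $z^\alpha$.

  For $i\ge1$ choose $f_i^n\in I_n$ which is homogeneous for $\Gamma_n$,
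  of the same degree as $f_i$, and congruent to $f_i$ modulo $\fn^n$.
  Put $f_0^n=f_0$. Then
  $f_0I_n\subset(f_1^n,\dots,f_h^n)+(I_n\cap\fn^n)$. By
  Lemma~\ref{lem:uniform}(2),
  \begin{equation}\label{eq:link}
    f_0I_n\subset(f_1^n,\dots,f_h^n)+\fn^jI_n
    \qquad\text{for }n\ge2j\nu .
  \end{equation}

  \emph{Step 2: the twists.} Let $\tau$ be the order of the torsion
  subgroup of $\bZ^{2e}/\Lambda$. At least $|\Gamma_n|/\tau$ characters
  $\Gamma_n\to\bQ/\bZ$ vanish on the image of this subgroup. Each of
  them has the form $\alpha\mapsto\theta\cdot\alpha$, where
  \begin{equation}\label{eq:theta}
    \theta\in\bQ^{2e},\qquad \theta\cdot\Lambda=0,\qquad
    \theta\cdot\Lambda_n\subset\bZ,\qquad |\theta_j|\le B .
  \end{equation}
  The integer $B$ depends only on $\Lambda$, because we may translate
  $\theta$ by the lattice $\Lambda^\perp\cap\bZ^{2e}$. Note that
  $\theta_{e+1}=\dots=\theta_{2e}=0$. Fix one such $\theta$ for each of
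  these characters.

  Choose a curve in $\Spec P/\fp$ on which $f_0\Delta$ does not vanish
  identically, and normalize it. After enlarging $q$ and substituting
  $t^{B+1}$ for $t$, we get $y^0\in(t^{B+1}O)^{2e}$ with
  \[
    f_1(y^0)=\dots=f_h(y^0)=0,\qquad f_0(y^0)\Delta(y^0)\ne0 .
  \]

  \emph{Step 3: solving the twisted equations.} Fix compatible roots
  of $t$. For $y\in(t^{B+1}O)^{2e}$ write
  $t^\theta y=(t^{\theta_j}y_j)_j$. All its coordinates have order at
  least one. If $g=\sum g_\beta z^\beta$ is homogeneous for $\Gamma_n$,
  of the degree of $z^\alpha$, then
  \begin{equation}\label{eq:rational}
    t^{-\theta\cdot\alpha}g(t^\theta y)
    =\sum_\beta g_\beta\,t^{\theta\cdot(\beta-\alpha)}y^\beta\ \in\ K,
  \end{equation}
  since the exponents of $t$ are integers. Let $G_i(y)$ be this series
  for $g=f_i^n$ and $\alpha=\alpha_i$, and view it as a series in
  $w=y/t^{B+1}$. For $|\beta|<n$ we have $\beta-\alpha_i\in\Lambda$, so
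  these terms are exactly those of $f_i(y)$. For $|\beta|\ge n$ the
  coefficient of $w^\beta$ has order at least $|\beta|-B|\alpha_i|$.
  Thus, for any fixed $M$, all large $n$, and all our $\theta$,
  \[
    G_i\equiv f_i(t^{B+1}w)\pmod{t^M},\qquad 0\le i\le h,
  \]
  as restricted power series over $O$.

  Put $w^0=y^0/t^{B+1}$ and $\kappa_0=\ord f_0(y^0)$. Let
  $\kappa=h(B+1)+\ord\Delta(y^0)$ be the order of our minor in the
  variables $w$. Fix $M>2\kappa+\kappa_0$. Choose arbitrary
  $w_j\equiv w_j^0\pmod{t^M}$ for $j\in\Sigma$. By Hensel's lemma, we can
  complete them to $w\equiv w^0\pmod{t^{M-\kappa}}$ with
  $G_1=\dots=G_h=0$. At this point $\ord G_0=\kappa_0$.

  We claim that all of $I_n$ vanishes at $z=t^\theta y$. We have
  $\ord f_0(z)\le\kappa_0+B|\alpha_0|$. Fix $j$ larger than this number,
  and take $n\ge2j\nu$. If the minimal order $\sigma$ at $z$ of an
  element of $I_n$ were finite, then \eqref{eq:link} would give
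  $\ord f_0(z)+\sigma\ge j+\sigma$, which is false.

  Write $S$, $\cR$, $Y$, $s_i$ and $\lambda_i$ for the objects attached
  to $x_n$, and regard $\bZ^e$ as the first factor of $\bZ^{2e}$. By the
  claim, we can evaluate elements of $\cR$ at $t^\theta y$. The rule
  \[
    \cR_\alpha\ni b\ \longmapsto\ t^{-\theta\cdot\alpha}\,b(t^\theta y)
  \]
  is a ring homomorphism, and it takes values in $K$ by
  \eqref{eq:rational}. So it is a $K$-point of $Y$. It lies over an arc
  at $x_n$, and its coordinates are
  \begin{equation}\label{eq:coords}
    z_i=y_i,\qquad s_i=t^{-\theta\cdot\lambda_i}(1+y_{e+i}),
    \qquad 1\le i\le e .
  \end{equation}

  \emph{Step 4: the volume.} Let $U\subset\Spec S$ be a dense smooth
  open set, disjoint from the boundary, over which $Y=U\times\bG_m^e$.
  Let $\cP_\theta$ be the open set of $K$-points of $U\times\bG_m^e$
  which lie over arcs at $x_n$ and satisfy
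  $\ord s_i=-\theta\cdot\lambda_i$ for all $i$. Let
  $C_\theta\subset U(K)$ be its image.

  Two points over the same arc differ by an element of $(K^*)^e$, and
  this changes $\theta$ by the vector of its orders. So the sets
  $C_\theta$ for different characters are disjoint. Also, the fibers of
  $\cP_\theta\to C_\theta$ are orbits of $(O^*)^e$, of volume at most
  one for $|d\log T|$. For $b\in\cR_\alpha$ we have
  \begin{equation}\label{eq:order}
    \ord b\ge-\theta\cdot\alpha\quad\text{on }\cP_\theta,
  \end{equation}
  because a power of $b$ is an element of $S$ times a Laurent monomial
  in the $s_i$.

  Use \eqref{eq:coords} to define functions $y_1,\dots,y_{2e}$ on
  $Y(K)$. Let $\Omega=\bigwedge_{j\in\Sigma}\eta_j$, where $\eta_i=dz_i$
  and $\eta_{e+i}=ds_i/s_i$ for $i\le e$. On $\cP_\theta$ we have
  $|\Omega|=|\bigwedge_{j\in\Sigma}dy_j|$. By Step 3, the map
  $(y_j)_{j\in\Sigma}$ sends $\cP_\theta$ onto a set containing almost
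  all of a polydisc of volume $q^{-\nu(M+B+1)}$. Here we use that the
  complement of $U\times\bG_m^e$ in $Y$ has dimension less than $\nu$,
  so its image is a null set. The volume of an image is at most the
  integral of the absolute value of the Jacobian. Therefore
  \[
    \int_{\cP_\theta}|\Omega|\ \ge\ q^{-\nu(M+B+1)} .
  \]
  On the other hand, $\Omega$ is homogeneous, and its degree $\alpha$
  satisfies $\theta\cdot\alpha\le eB$. By \eqref{eq:form} and
  \eqref{eq:order}, the same integral is at most $q^{eB}\mu(C_\theta)$,
  where $\mu$ is the measure on the arcs at $x_n$. Summing over the
  characters gives
  \[
    \vol_q(x_n)\ \ge\ \frac{|\Gamma_n|}{\tau}\,q^{-eB-\nu(M+B+1)}
  \]
  for all large $n$. None of $\tau$, $B$, $M$ depends on $n$, so this
  is the required contradiction.
\end{proof}

\begin{corollary}\label{cor:index}
  Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. The indices of the pairs
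  $(X^n,D^n)$ at their $\bF_q$-points are bounded in terms of $(X,D)$,
  $q$ and $e$.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:volume} and Lemma~\ref{lem:monotone},
  \begin{equation}\label{eq:sum}
    c\sum_{x\in X^n(\bF_q)}|\Gamma_x|
    \ \le\ \sum_{i=1}^m\vol_{q^i}(X^n,D^n)
    \ \le\ \sum_{i=1}^m\vol_{q^i}(X,D).
  \end{equation}
  The right side is finite by Lemma~\ref{lem:finite}, and the index at
  $x$ divides $N_0|\Gamma_x|$.
\end{proof}

\section{Termination}
\label{sec:termination}

Throughout this section, \eqref{eq:seq} is a sequence of flips
satisfying (A), (B) and (C).

\begin{theorem}\label{thm:local}
  For every $q$, there are only finitely many flips whose flipping or
  flipped locus has an $\bF_q$-point. Their number is bounded in terms
  of $(X,D)$, $q$ and $e$.
\end{theorem}
\begin{proof}
  Take $m$ and $c$ from Theorem~\ref{thm:volume}, and define the
  \defn{difficulty}
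  \[
    \delta_n=\sum_{i=1}^m\vol_{q^i}(X^n,D^n).
  \]
  It is finite, nonnegative and nonincreasing. By
  Corollary~\ref{cor:index}, applied to $q^{m!}$, there is a common
  bound $N$ for the indices of all $(X^n,D^n)$ at all
  $\bF_{q^i}$-points with $i\le m$.

  Let $x$ be an $\bF_q$-point of the flipping or flipped locus of
  $X^n\dra X^{n+1}$. By Lemma~\ref{lem:monotone}, the flip multiplies
  the measure on the $\bF_{q^i}[[t]]$-arcs at $x$ by a factor of at most
  $q^{-1/N^2}$, and it increases the measure nowhere. In either case
  these arcs have mass at least $\vol_{q^i}(x)$ before the flip. Hence
  \[
    \delta_n-\delta_{n+1}
    \ \ge\ \bigl(1-q^{-1/N^2}\bigr)\sum_{i=1}^m\vol_{q^i}(x)
    \ \ge\ c\,\bigl(1-q^{-1/N^2}\bigr).
  \]
  So there are at most $\delta_0/\bigl(c(1-q^{-1/N^2})\bigr)$ such flips.
\end{proof}

\begin{corollary}\label{cor:valuation}
  For every prime divisor $v$ over $X$, the center of $v$ lies in the
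  flipping locus only finitely many times. So $A(v,X^n,D^n)$ is
  eventually constant.
\end{corollary}
\begin{proof}
  Realize $v$ as a divisor $F$ on a normal birational model. Choose $q$
  so that these are defined over $\bF_q$ and $F$ has a smooth
  $\bF_q$-point. The rational map from $F$ to the center of $v$ on $X^n$
  is defined over $\bF_q$. By the Lang--Nishimura lemma, this center has
  an $\bF_q$-point for every $n$. Now apply Theorem~\ref{thm:local} and
  Lemma~\ref{lem:negativity}.
\end{proof}

\begin{corollary}\label{cor:betti}
  Fix a prime $\ell\ne p$. If the sums of the $\ell$-adic Betti numbers
  of the flipping loci are bounded, then the sequence is finite.
\end{corollary}
\begin{proof}
  Let $b$ be a bound, and let $Z$ be a flipping locus. Its zeta function
  over $\bF_q$ is a quotient of two polynomials in $u$ of degree at most
  $b$. If $Z$ had no point of degree at most $b$, these polynomials
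  would agree modulo $u^{b+1}$. They would then be equal, and $Z$ would
  be empty. So every flipping locus has an $\bF_{q^{b!}}$-point, and
  Theorem~\ref{thm:local} applies.
\end{proof}

For a proper subvariety $V\subset X^n$, let $\mld(V)$ be the minimum of
the log discrepancies of the prime divisors with center $V$. Put
$\mld(X^n)=0$ and
\[
  \varphi_n(V)=\mld(V)+\dim V .
\]
Minimal log discrepancies are \defn{lower semicontinuous} on $X^n$ if
$\varphi_n(V)\le\varphi_n(V')$ whenever $V\subset V'$ (see \cite{Amb}).
Step 2 of the next proof is Shokurov's argument from \cite{Sho}. Step 1
takes the place of his use of the ACC conjecture.

\begin{theorem}\label{thm:global}
  Assume that every $(X^n,D^n)$, together with any nonzero ideal sheaf,
  has a log resolution. Then the sequence is finite in each of the
  following cases:
  \begin{enumerate}
  \item minimal log discrepancies are lower semicontinuous on every
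    $X^n$;
  \item $D=0$ and every $X^n$ has isolated singularities.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Suppose that the sequence is infinite. Write $A_n(v)=A(v,X^n,D^n)$,
  and let $Z_n\subset X^n$ be the flipping locus. Let $a_n$ be the
  minimum of $A_n(v)$ over the prime divisors with center in $Z_n$. In
  both cases a component $V$ of $Z_n$ has positive dimension and
  $\varphi_n(V)\le d$. So $a_n\le d-1$. Put $a=\liminf a_n$.

  Take a log resolution $(X',\sum E_j)$ of $(X^n,D^n)$ on which the
  preimage of $Z_n$ is a union of some $E_j$. We have
  \[
    A_n(v)=A\Bigl(v,X',\sum E_j\Bigr)+\sum v(E_j)A_n(E_j).
  \]
  The first term is a nonnegative integer, and it vanishes only for
  monomial $v$. So only finitely many $v$ with center in $Z_n$ satisfy
  $A_n(v)<a_n+1$.

  Let $E_J^\circ$ be the open strata of $\sum E_j$, including
  $J=\emptyset$. The usual formula for minimal log discrepancies of
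  normal crossing pairs gives
  \[
    \varphi_n(V)=\min_J\Bigl(\sum_{j\in J}A_n(E_j)+\dim E_J^\circ
    -\dim (E_J^\circ)_{\eta}\Bigr),
  \]
  where $\eta$ is the generic point of $V$, and only nonempty fibers
  are used. So $\varphi_n$ is a constructible function on $X^n$.

  \emph{Step 1: $a_n\ge a$ for all large $n$, with equality infinitely
  often.} Choose $n_0$ such that $a_n>a-\frac12$ for $n\ge n_0$. The
  values of $A_{n_0}$ are discrete. Choose $\epsilon>0$ such that none of
  them, except possibly $a$, lies in $[a-\epsilon,a+\epsilon]$.

  Let $b$ be $a-\epsilon$ or $a$, and suppose that $a_n\le b$ only
  finitely often. We claim that $a_n<b+\epsilon$ only finitely often.
  Indeed, let $v$ compute such an $a_n$, with $n\ge n_0$. Let $n'\ge n_0$
  be the first index for which the center of $v$ lies in $Z_{n'}$. Then
  $A_{n'}(v)=A_{n_0}(v)<b+\epsilon$, and so
  \[
    a_{n'}\le A_{n'}(v)\le b<a_{n'}+1 .
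  \]
  This leaves finitely many choices for $n'$, and then finitely many
  for $v$. The claim follows from Corollary~\ref{cor:valuation}.

  With $b=a-\epsilon$ we get $a_n\ge a$ for all large $n$. If equality
  held only finitely often, then $b=a$ would give
  $\liminf a_n\ge a+\epsilon$, which is false.

  \emph{Step 2.} We may assume that $a_n\ge a$ for all $n$. Choose $r$
  such that, for infinitely many $n$, the locus $Z_n$ contains an
  $r$-dimensional subvariety $V_n$ with $\mld(V_n)=a$.

  We define closed sets $W_n\subset X^n$ containing these $V_n$. In
  case (1), take $W_n=\{\varphi_n\le a+r\}$, which is constructible and
  stable under specialization. In case (2) with $r=0$, take the same
  set. It is a finite set of singular points, since $a<d$. In case (2)
  with $r>0$ we have $a+r=d$, and we take $W_n=X^n$. In all cases, every
  subvariety $V\subset W_n$ of dimension at least $r$ has
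  $\mld(V)\le a$.

  A prime divisor with center in the flipped locus has $A_{n+1}(v)>a$.
  So $W_{n+1}$ meets the flipped locus in dimension less than $r$. Its
  remaining part is isomorphic to $W_n^\circ=W_n\setminus Z_n$.

  Let $H(W)$ be the span of the classes of $r$-cycles in the
  $\ell$-adic Borel--Moore homology of $W$. It is finite-dimensional.
  By the localization sequence, $H(W_{n+1})\to H(W_n^\circ)$ is an
  isomorphism. The map $H(W_n)\to H(W_n^\circ)$ is surjective. When
  $V_n$ exists, this map kills its class, which is nonzero because
  $W_n$ is projective. Thus $\dim H(W_n)$ never increases and decreases
  infinitely often, a contradiction.
\end{proof}

\section{Further applications}
\label{sec:applications}

The difficulty is unchanged by crepant birational maps, and
Lemma~\ref{lem:field} treats all birational contractions of $X$ at
once. So our bounds are not tied to a single run of the minimal model
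program.

\begin{theorem}\label{thm:chains}
  Let $(X,D)$ satisfy {\rm(A)} and {\rm(B)}, and fix $q$ and $e$. There
  is a constant $C$ with the following property. Consider any sequence
  of flips, divisorial contractions and small crepant maps between
  projective $\bQ$-factorial pairs, which starts from $(X,D)$ and in
  which all points are $e$-bounded. Then
  \begin{enumerate}
  \item every member $X'$ satisfies
    $\sum_{x\in X'(\bF_q)}|\Gamma_x|\le C$;
  \item at most $C$ of the flips have an $\bF_q$-point in their
    flipping or flipped locus.
  \end{enumerate}
\end{theorem}
\begin{proof}
  All members are defined over $\bF_q$ by Lemma~\ref{lem:field}, and
  Lemma~\ref{lem:monotone} applies to every step. So \eqref{eq:sum}
  holds for every member, which is (1). The proof of
  Theorem~\ref{thm:local} then gives (2).
\end{proof}

\begin{corollary}
  Let $(X,D)$ satisfy {\rm(A)} and {\rm(B)}. The indices of all minimal
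  models of $(X,D)$ at their $e$-bounded $\bF_q$-points are bounded in
  terms of $(X,D)$, $q$ and $e$.
\end{corollary}
\begin{proof}
  A minimal model is a birational contraction to which
  Lemma~\ref{lem:monotone} applies. So \eqref{eq:sum} holds with the sum
  taken over its $e$-bounded $\bF_q$-points.
\end{proof}

\begin{remark}
  Hypothesis (C) enters only through Theorem~\ref{thm:volume}. Suppose
  that the inequality there held for all klt points of dimension $d$,
  with $\Gamma_x$ the group generated by $N_0(K_X+D)$. Then all of
  Section~\ref{sec:termination} would hold under (A) and (B) alone. We
  have not been able to prove this.
\end{remark}

\begin{thebibliography}{AHK}

\bibitem[AHK]{AHK} V.~Alexeev, C.~Hacon, and Y.~Kawamata,
  \emph{Termination of (many) 4-dimensional log flips}, Invent. Math.
  \textbf{168} (2007), 433--448.

\bibitem[Amb]{Amb} F.~Ambro, \emph{On minimal log discrepancies}, Math.
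  Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Bat]{Bat} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds
  have equal Betti numbers}, New trends in algebraic geometry, Cambridge
  Univ. Press, 1999, pp.~1--11.

\bibitem[Bor]{Bor} A.~Borisov, \emph{Minimal discrepancies of toric
  singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[dFM]{dFM} T.~de~Fernex and M.~Musta\c{t}\u{a}, \emph{Limits of
  log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}
  (2009), 491--515.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Motivic integration,
  quotient singularities and the McKay correspondence}, Compositio Math.
  \textbf{131} (2002), 267--290.

\bibitem[EM]{EM} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Inversion of
  adjunction for local complete intersection varieties}, Amer. J. Math.
  \textbf{126} (2004), 1355--1365.

\bibitem[HLZ]{HLZ} J.~Han, J.~Liu, and Z.~Zhuang, \emph{Effective
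  termination of general type MMPs in dimension at most five},
  arXiv:2509.01501.

\bibitem[Has]{Has} K.~Hashizume, \emph{Full termination of MMP for klt
  pairs with big boundaries}, arXiv:2609.33679.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
  algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan]{Lan} A.~Landi, \emph{Minimal log discrepancies are lower
  semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[LT]{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local
  rings and a theorem of Brian\c{c}on--Skoda about integral closures of
  ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[NS]{NS} Y.~Nakamura and K.~Shibata, \emph{A characterization of
  virtually free actions via arc spaces and its application to the lower
  semi-continuity conjecture}, arXiv:2606.24592.

\bibitem[OAI]{OAI} OpenAI, \emph{Termination for projective log canonical
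  fourfolds with rational boundary}, preprint, 2026,
  \texttt{github.com/openai/math}.

\bibitem[PS]{PS} Zs.~Patakfalvi and K.~Schwede, \emph{Depth of
  $F$-singularities and base change of relative canonical sheaves},
  J. Inst. Math. Jussieu \textbf{13} (2014), 43--63.

\bibitem[Sho]{Sho} V.~V.~Shokurov, \emph{Letters of a bi-rationalist. V.
  Minimal log discrepancies and termination of log flips}, Proc. Steklov
  Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Tak]{Tak} N.~Takahashi, \emph{The descending chain condition on
  stringy invariants}, J. Singul. \textbf{3} (2011).

\bibitem[Tra]{Tra} P.~Q.~B.~Tran, \emph{Termination of flips for uniruled
  generalized log canonical pairs with positive dimensional maximal
  rationally connected fibration}, arXiv:2612.30994.

\bibitem[Wan]{Wan} C.-L.~Wang, \emph{On the topology of birational minimal
  models}, J. Differential Geom. \textbf{50} (1998), 129--146.

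\bibitem[Yas]{Yas} T.~Yasuda, \emph{The wild McKay correspondence and
  $p$-adic measures}, J. Eur. Math. Soc. \textbf{19} (2017), 3709--3743.

\end{thebibliography}

\end{document}
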